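\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate,hyperref}
\usepackage[a4paper,margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CA}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\CE}{\mathcal E}
\newcommand{\CG}{\mathcal G}
\newcommand{\CP}{\mathcal P}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\CR}{\mathcal R}
\newcommand{\bH}{\mathbf H}
\newcommand{\bK}{\mathbf K}
\newcommand{\bL}{\mathbf L}
\newcommand{\bV}{\mathbf V}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\title[Polynomial patterns by induction on invariance]{Multidimensional polynomial patterns over finite fields by induction on invariance}
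\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kuca's power-saving bound for subsets of $\F_p^D$ with no progression along linearly independent polynomials, and of the counting estimate behind it. The same proof gives the extension to vector polynomials due to He and Shao. We keep the configuration fixed and induct on the subspace under which one function is invariant. There are two ingredients: (1) PET induction modulo a subspace, and (2) a single Cauchy--Schwarz argument that performs both norm smoothing and degree lowering. Neither concatenation nor coefficient tracking is needed. One further page recovers Gowers norm control for pairwise independent polynomials.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The theorem of Bergelson and Leibman \cite{BL} finds polynomial patterns in every dense subset of $\Z^D$, but gives no usable bound on the density required. Over $\F_p$, much more is known when the polynomials are linearly independent. Following the work of Bourgain and Chang \cite{BC} on $x,\,x+n,\,x+n^2$, Peluse \cite{Pel} obtained power-saving bounds for all such progressions in one dimension. In higher dimensions, Han, Lacey and Yang \cite{HLY} treated certain three-point corners, and Kuca \cite{Ku1} treated polynomials of distinct degrees. Kuca then removed the restriction on the degrees in \cite{Ku2}. Our purpose is to give a short proof of his result.

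\begin{theorem}[Kuca]\label{T: bounds}
For all $d,\ell\in\N$ there are $c,C>0$ with the following property. Let $p$ be prime, let $v_1,\ldots,v_\ell\in\F_p^D$ be nonzero, and let $p_1,\ldots,p_\ell\in\F_p[n]$ be linearly independent, of degree at most $d$, and zero at $n=0$. Then every subset of $\F_p^D$ of size at least $Cp^{D-c}$ contains
\[
x,\; x+v_1p_1(n),\;\ldots,\; x+v_\ell p_\ell(n)
\]
for some $x\in\F_p^D$ and some $n\neq0$.
\end{theorem}

The bound comes from an asymptotic formula for the counting operator
\[
\Lambda(f_0,\ldots,f_\ell)=\E_{x\in\F_p^D}\E_{n\in\F_p}f_0(x)\prod_{j=1}^\ell f_j(x+v_jp_j(n)).
\]

\begin{theorem}[Kuca]\label{T: count}
Under the hypotheses of Theorem \ref{T: bounds}, all $1$-bounded functions $f_0,\ldots,f_\ell:\F_p^D\to\C$ satisfy
\[
\Big|\Lambda(f_0,\ldots,f_\ell)-\E_{x\in\F_p^D}f_0(x)\prod_{j=1}^\ell\E_{n\in\F_p}f_j(x+v_jn)\Big|\leq Cp^{-c},
\]
where $c,C>0$ depend only on $d$ and $\ell$.
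\end{theorem}

In \cite{Ku2} the vectors and polynomials are written with integer coefficients. A fixed integer configuration satisfies our hypotheses modulo all but finitely many primes, so it is covered. Independence has to be read modulo $p$ if $C$ is to be uniform in the coefficients, as the pair $n,\ n+pn^2$ shows.

The proof in \cite{Ku2} has four stages. A PET induction, with the coefficient tracking of \cite{DFKS}, bounds $\Lambda$ by an average of box norms. A concatenation theorem turns this average into one box norm. Norm smoothing, which passes information back and forth between two functions under an induction on the type of the configuration, turns the box norm into a Gowers norm. Finally, the degree of that norm is lowered to $1$. He and Shao \cite{HS} recently extended Theorem \ref{T: count} to vector polynomials. They take the output of the first two stages from \cite{Ku2} and adapt the other two. For $\ell=2$ there are also proofs based on algebraic geometry \cite{Lim,LSTW}.

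We proceed differently. Fix an index $m$. We show that $\Lambda$ is controlled by the $U^1(v_m)$ norm of $f_m$ whenever $f_m$ is invariant under a subspace $W$, by induction on the codimension of $W$. This is trivial if $v_m\in W$. Otherwise, PET induction modulo $W$ shows that a suitable dual function has a large box norm along lines \emph{not contained in $W$}. We need no other information about these lines, which is why coefficient tracking and concatenation disappear. For each such line $L$, the induction hypothesis applies to $W+L$, and a short Cauchy--Schwarz argument uses it to replace $L$ by $\langle v_m\rangle$. The same argument then lowers the degree. The only outside inputs are the basic properties of box norms and the Weil bound. The proof also gives the theorem of He and Shao at no extra cost (Proposition \ref{P: count}).

The third result of \cite{Ku2} is the following. We do not need it for Theorems \ref{T: bounds} and \ref{T: count}, but it follows quickly from the same two ingredients.

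\begin{theorem}[Kuca]\label{T: control}
In the setting of Theorem \ref{T: count}, assume only that $p_1,\ldots,p_\ell$ are nonzero and pairwise linearly independent. There are $s\in\N$ and $c,C>0$, depending only on $d$ and $\ell$, such that for every $i\in[\ell]$,
\[
|\Lambda(f_0,\ldots,f_\ell)|\leq C\norm{f_i}_{U^s(v_i)}^c+Cp^{-c}.
\]
\end{theorem}

Several ideas below are borrowed. PET induction is due to Bergelson \cite{B}. Degree lowering comes from Peluse \cite{Pel} and Peluse and Prendiville \cite{PP}, and Step 2 in the proof of Proposition \ref{P: lowering} is the dual-difference interchange of \cite{PP}. Using invariance to trade one direction of a box norm for another is the idea behind the smoothing of Frantzikinakis and Kuca \cite{FK}. The outer induction on the number of eigenfunctions is taken from \cite[Section 6]{Ku2}. He and Shao \cite{HS} also single out the case of a function invariant along a line, which they reduce to other configurations, and they also project onto one frequency on each coset. What appears to be new is the PET bound modulo $W$, the induction on $W$ that it permits, and a form of smoothing that stays with one function.

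\subsection{Outline}
Section \ref{S: norms} recalls box norms. The two ingredients are proved in Sections \ref{S: PET} and \ref{S: lowering}. We combine them in Section \ref{S: count} to obtain Theorems \ref{T: bounds} and \ref{T: count}, and in Section \ref{S: control} to obtain Theorem \ref{T: control}.

\subsection{Notation and conventions}
We assume $p>d$, since otherwise the theorems are trivial for large $C$. The letter $G$ denotes a finite-dimensional vector space over $\F_p$, and a \emph{line} is a one-dimensional subspace. Averages in $x$ run over $G$ and averages in $n$ run over $\F_p$. We write $[a,b]=\{a,\ldots,b\}$, $[b]=[1,b]$, $e_p(t)=e^{2\pi it/p}$ and $\CC z=\overline z$. A function is \emph{$1$-bounded} if its modulus is at most $1$. For a subspace $H$, we put $\E(f|H)(x)=\E_{h\in H}f(x+h)$, and we call $f$ \emph{$H$-invariant} if $f=\E(f|H)$. The norm $\norm{f}_2$ is taken with respect to the uniform probability measure.

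For $X,Y\in[0,1]$, we write
\[
X\preceq Y\quad\text{if}\quad X^C\leq C(Y+p^{-1})
\]
for some constant $C\geq1$. This relation is transitive, and by Jensen's inequality it can be averaged over a parameter. In particular, $X\preceq0$ means that $X=O(p^{-c})$ for some $c>0$. All constants depend only on $d$ and $\ell$ unless we say otherwise.

\section{Box norms along subspaces}\label{S: norms}

Let $\bH=(H_1,\ldots,H_s)$ be a list of subspaces of $G$. We write $h\in\bH$ for $h\in H_1\times\cdots\times H_s$, and $\Sigma h=h_1+\cdots+h_s$. Put $\Delta_uf(x)=f(x+u)\overline{f(x)}$ and $\Delta_h=\Delta_{h_1}\cdots\Delta_{h_s}$. For $s\geq1$, the \emph{box norm} along $\bH$ is defined by
\[
\norm{f}_{\bH}^{2^s}=\E_x\E_{h\in\bH}\Delta_hf(x).
\]
We write $\bH^{\times k}$ for $k$ copies of $\bH$, and $\norm{f}_{U^s(v)}=\norm{f}_{\langle v\rangle^{\times s}}$.

We use the following standard facts (see \cite{Host,TV}). The box norm is a translation-invariant seminorm. It does not depend on the order of the list, and it does not decrease when the list is extended. If $\bK$ has length $k\geq1$, then
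\begin{equation}\label{E: inductive}
\norm{f}_H=\norm{\E(f|H)}_2\quad\text{and}\quad
\norm{f}_{\bH,\bK}^{2^{s+k}}=\E_{h\in\bH}\norm{\Delta_hf}_{\bK}^{2^k}.
\end{equation}
Lastly, $\norm{f}_{H,H}^4$ is the average over the cosets of $H$ of $\sum_\xi|\widehat f(\xi)|^4$, where $\widehat f$ is the normalised Fourier transform of $f$ on the coset.

Call a function of $h\in\bH$ \emph{split} if it equals $b_1\cdots b_s$, where each $b_i$ is $1$-bounded and independent of $h_i$. When $s=0$, this means that it equals $1$. Products of split functions are split. Every vertex of a cube other than the top one omits some $h_i$, so for $1$-bounded $f$ we have
\begin{equation}\label{E: split}
\Delta_hf(x)=f(x+\Sigma h)\,b_x(h)\quad\text{with $b_x$ split.}
\end{equation}
For $h,h'\in\bH$ and $\omega\in\{0,1\}^s$, let $h^\omega$ have $i$-th entry $h_i$ if $\omega_i=0$ and $h_i'$ if $\omega_i=1$.

\begin{lemma}[Removing split functions]\label{L: CS}
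For each $z$ in a finite set, let $\Psi_z$ and $b_z$ be functions on $\bH$, with $b_z$ split. Then
\[
\Big|\E_z\E_{h\in\bH}\Psi_z(h)b_z(h)\Big|^{2^s}\leq\Big|\E_z\E_{h,h'\in\bH}\prod_{\omega\in\{0,1\}^s}\CC^{|\omega|}\Psi_z(h^\omega)\Big|.
\]
In particular, if $s\geq1$ and all $b_{z,x}$ are split, then $|\E_{z,x}\E_{h\in\bH}f(x+\Sigma h)b_{z,x}(h)|\leq\norm{f}_{\bH}$.
\end{lemma}

\begin{proof}
The case $s=0$ is trivial. Otherwise, apply the Cauchy--Schwarz inequality in all variables except $h_s$. This removes the factor of $b_z$ that is independent of $h_s$, and doubles $h_s$ to $h_s,h_s'$. Absorb these two variables into $z$ and induct. For the last claim, take $\Psi_{z,x}(h)=f(x+\Sigma h)$ and shift $x$ by $-\Sigma h$ on the right-hand side.
\end{proof}

\section{The PET induction scheme modulo a subspace}\label{S: PET}

Let $\CP$ be the space of polynomials $q(n)=a_1n+\cdots+a_dn^d$ with coefficients in $G$. For a subspace $W\subseteq G$, let $\CP_W$ consist of those with all coefficients in $W$. We write $q\equiv q'$ if $q-q'\in\CP_W$. The \emph{degree of $q$ modulo $W$} is the largest $e$ with $a_e\notin W$, or $0$ if there is none. For $\CQ\subseteq\CP$, put
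\[
N_\CQ(f)=\sup\Big|\E_{x,n}f(x)\prod_{q\in\CQ}g_q(x+q(n))\Big|,
\]
where the supremum is over all $1$-bounded $g_q:G\to\C$.

\begin{proposition}[PET bound modulo $W$]\label{P: PET}
Let $\CQ\subseteq\CP\setminus\CP_W$ be nonempty, and let $f$ be $1$-bounded and $W$-invariant. Then there are $s=O(1)$ lines $L_1,\ldots,L_s$, none contained in $W$, such that
\[
N_\CQ(f)\preceq\norm{f}_{L_1,\ldots,L_s}.
\]
The lines may depend on $f$. The constants depend only on $d$ and $|\CQ|$.
\end{proposition}

\begin{example}
Take the corner $x,\ x+e_1n^2,\ x+e_2(n^2+n)$ in $\F_p^2$. Seen from its last point, it gives the family $\CQ=\{-e_2(n^2+n),\ e_1n^2-e_2(n^2+n)\}$. For $W=0$, the proposition bounds the count by a box norm of $f_2$ along unspecified lines. Now suppose that $f_2$ is invariant under a line $W\neq\langle e_2\rangle$. The proposition still applies, and every line other than $W$ agrees with $\langle e_2\rangle$ modulo $W$. So in this case it gives control by $\norm{f_2}_{U^s(e_2)}$ directly.
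\end{example}

\begin{proof}[Proof of Proposition \ref{P: PET}]
For $h\in\F_p$, let $S_hq(n)=q(n+h)-q(h)$. This is a linear bijection of $\CP$ with inverse $S_{-h}$, and it preserves $\CP_W$. Given a \emph{pivot} $r\in\CQ$ and a \emph{shift} $h\in\F_p$, define the bijection
\[
\tau(q)=r+S_h(q-r).
\]
A \emph{move} replaces $\CQ$ by the family $\CQ_{r,h}$ consisting of $q$ and $\tau(q)$ for all $q\in(\CQ\cup\{0\})\setminus\{r\}$, with the members of $\CP_W$ discarded. A move at most doubles the size of the family.

\step{Step 1: The effect of one move.}
Put $g_0=f$. In the average defining $N_\CQ(f)$, shift $x$ by $-r(n)$ and remove $g_r$ by the Cauchy--Schwarz inequality in $x$. Call the two copies of the other variable $n$ and $n+h$, and shift $x$ back. The squared modulus of the average is then at most
\[
\E_h\E_{x,n}\prod_{q\in(\CQ\cup\{0\})\setminus\{r\}}\overline{g_q(x+q(n))}\;g_q\big(x+\tau(q)(n)+q(h)-r(h)\big).
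\]
The translations by $q(h)-r(h)$ can be absorbed into the functions. Let $e\geq1$ be the degree of $r$ modulo $W$.

Suppose that $e\geq2$. We have $\tau(q)\equiv0$ if and only if $S_{-h}r\equiv r-q$. If the $a_i$ are the coefficients of $r$, then the coefficient of $n^{e-1}$ in $S_{-h}r$ is $a_{e-1}-eha_e$ modulo $W$. Since $ea_e\notin W$, each $q$ has $\tau(q)\equiv0$ for at most one $h$. Thus no $\tau(q)$ is discarded for all but at most $|\CQ|$ shifts, and
\begin{equation}\label{E: nonlinear}
N_\CQ(f)^2\leq\max_hN_{\CQ_{r,h}}(f)+|\CQ|/p.
\end{equation}

Suppose instead that $r\equiv an$ with $a\notin W$. Then $S_hr\equiv r$, so $\tau(q)\equiv S_hq$ for all $q$. Hence $\tau(q)$ is discarded only for $q=0$. By the $W$-invariance of $f$, the factor with $q=0$ equals $\Delta_{-ah}f(x)$. Therefore
\begin{equation}\label{E: linear}
N_\CQ(f)^2\leq\E_hN_{\CQ_{r,h}}(\Delta_{-ah}f).
\end{equation}

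\step{Step 2: Choosing the pivots.}
For $k\in[0,d]$, let $B_k$ consist of the members of $\CP_W$ of degree at most $k$, and let $B_{d+k}$ consist of the polynomials of degree at most $k$ modulo $W$. This gives a chain of subspaces
\[
0=B_0\subseteq\cdots\subseteq B_d=\CP_W\subseteq\cdots\subseteq B_{2d}=\CP
\]
with $(S_h-1)B_k\subseteq B_{k-1}$ for $k\geq1$. Suppose that the pivot $r$ lies in a coset $K$ of $B_k$, where $k\geq1$. Since $\tau(q)-q=(S_h-1)(q-r)$, the bijection $\tau$ maps each coset of $B_{k-1}$ inside $K$ onto itself. Consequently:
\begin{itemize}
\item[$(*)$] a coset of $B_{k-1}$ inside $K$ that contains neither $0$ nor a member of the family still contains no member after the move.
\end{itemize}

We claim that any coset $K$ of $B_k$ with $0\notin K$ can be cleared of members of the family in $O_{k,|\CQ|}(1)$ moves with pivots in $K$, whichever shifts are used. For $k=0$, one move suffices, as $\tau(q)=r$ only for $q=r$. For $k\geq1$, at most $|\CQ|$ cosets of $B_{k-1}$ inside $K$ are occupied. We clear them one after another by induction, and by $(*)$ an empty one is never filled. The size of the family at most doubles with each move, so the total number of moves is bounded in terms of $k$ and $|\CQ|$.

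Now suppose that $\CQ\subseteq B_k$. In the same way, we can clear all cosets of $B_{k-1}$ inside $B_k$ other than $B_{k-1}$ itself. This takes boundedly many moves, all with pivots in $B_k\setminus B_{k-1}$, and leaves a family contained in $B_{k-1}$.

\step{Step 3: Conclusion.}
Carry out the last procedure for $k=2d,\ldots,d+2$. All the pivots have degree at least $2$ modulo $W$, and each time we use the shift that attains the maximum in \eqref{E: nonlinear}. We obtain $N_\CQ(f)\preceq N_\CR(f)$ for a family $\CR\subseteq B_{d+1}\setminus B_d$ of bounded size.

Choose a nonempty list $\bL$ of $O(1)$ lines not contained in $W$ such that every member of $\CR$ is congruent to $an$ for some $a$ on one of these lines. Further moves preserve this property, since now $\tau(q)\equiv S_hq\equiv q$. The procedure with $k=d+1$ empties $\CR$ in at most $M=O(1)$ moves, whichever shifts are used. We show by induction on $M$ that
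\[
N_\CR(f)\leq\norm{f}_{\bL^{\times(M+1)}}
\]
for all such families and all $1$-bounded $W$-invariant $f$. If $\CR$ is empty, then $N_\CR(f)=|\E_xf(x)|$ and this is clear. Otherwise, let the first pivot be congruent to $an$, with $\langle a\rangle$ on the list. Then \eqref{E: linear}, the induction hypothesis, H\"older's inequality and \eqref{E: inductive} give
\[
N_\CR(f)^2\leq\E_h\norm{\Delta_{-ah}f}_{\bL^{\times M}}\leq\norm{f}_{\langle a\rangle,\bL^{\times M}}^2\leq\norm{f}_{\bL^{\times(M+1)}}^2.\qedhere
\]
\end{proof}

\section{Norm smoothing and degree lowering}\label{S: lowering}

Polynomials play no role in this section. Let $\CA$ be a nonempty set of $1$-bounded functions $A:G\times\F_p\to\C$ that is closed under products, conjugation and translation in the first variable. Put
\begin{equation}\label{E: N}
N(f)=\sup_{A\in\CA}\Big|\E_{x,n}f(x)A(x,n)\Big|,
\end{equation}
so that $N(\overline f)=N(f)$. A \emph{dual function} is a finite sum $F(x)=\sum_i\lambda_i\E_nA_i(x,n)$ with $A_i\in\CA$ and $\sum_i|\lambda_i|\leq1$. Dual functions are $1$-bounded, and if $F$ is one, then so is $\E(F|H)$ for every subspace $H$.

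For a subspace $V$, let $\CE(V)$ be the set of $1$-bounded functions whose restriction to each coset of $V$ is a scalar multiple of a character. We call them \emph{eigenfunctions}. The set $\CE(V)$ is closed under products, conjugation and translation, and it contains the $1$-bounded $V$-invariant functions.

\begin{proposition}[Smoothing and lowering]\label{P: lowering}
Let $F$ be a $W$-invariant dual function, and let $\bH$ be a possibly empty list of subspaces.
\begin{enumerate}[(i)]
\item Let $L$ be a subspace and $\bV$ a nonempty list of subspaces. If $N(g)\preceq\norm{g}_{\bV}$ for all $1$-bounded $(W+L)$-invariant $g$, then $\norm{F}_{\bH,L}\preceq\norm{F}_{\bH,\bV}$.
\item Let $V$ be a subspace. If $N(g)\preceq\norm{g}_V$ for all $g\in\CE(V)$, then $\norm{F}_{\bH,V,V}\preceq\norm{F}_{\bH,V}$.
\end{enumerate}
The constants depend only on the lengths of the lists and on the constant in the hypothesis.
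\end{proposition}

\begin{proof}
We treat both parts at once by showing that $\norm{F}_{\bH,\bK}\preceq\norm{F}_{\bH,\bV}$. In (i), we set $\bK=(L)$. In (ii), we set $\bK=(V,V)$ and $\bV=(V)$. Let $s,k,t$ be the lengths of $\bH,\bK,\bV$. Let $\CG$ be the class of functions $g$ in the hypothesis. It is closed under products and conjugation.

\step{Step 1: A projection onto $\CG$.}
To each $1$-bounded $W$-invariant $\phi$ we assign $\Pi\phi\in\CG$ such that
\begin{equation}\label{E: projection}
\norm{\phi}_{\bK}^{2^k}\leq\E_x\phi(x)\overline{\Pi\phi(x)}
\quad\text{and}\quad
\norm{\chi\,\Pi\phi}_{\bV}\leq\norm{\chi\phi}_{\bV}\quad\text{for all }\chi\in\CG.
\end{equation}
In (i), take $\Pi\phi=\E(\phi|L)$. The first inequality is then an equality. The second holds because $\chi\,\Pi\phi=\E(\chi\phi|L)$ is an average of translates of $\chi\phi$.

In (ii), expand $\phi$ in a Fourier series on each coset of $V$, and let $\Pi\phi$ keep one largest term. The first inequality holds because $\sum_\xi|\widehat\phi(\xi)|^4\leq\max_\xi|\widehat\phi(\xi)|^2$ on each coset, by Parseval's identity. The second holds because, on each coset, the mean of $\chi\,\Pi\phi$ is either zero or the mean of $\chi\phi$.

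\step{Step 2: Applying the hypothesis.}
For $h\in\bH$, put $g_h=\Pi\Delta_hF$. By \eqref{E: inductive}, \eqref{E: projection} and \eqref{E: split}, there are split functions $b_x$ and some $A\in\CA$ such that
\[
\norm{F}_{\bH,\bK}^{2^{s+k}}\leq\E_{x,h}F(x+\Sigma h)\overline{g_h(x)}\,b_x(h)\leq\Big|\E_{x,n}\E_hA(x+\Sigma h,n)\overline{g_h(x)}\,b_x(h)\Big|.
\]
Apply Lemma \ref{L: CS} with $z=(x,n)$. For fixed $h,h'$, the product $\prod_\omega\CC^{|\omega|}A(x+\Sigma h^\omega,n)$ belongs to $\CA$. The product $\prod_\omega\CC^{|\omega|}g_{h^\omega}$ belongs to $\CG$, and we write it as $\chi_{h,h'}g_h$, where
\[
\chi_{h,h'}=\prod_{\omega\neq0}\CC^{|\omega|}g_{h^\omega}\in\CG.
\]
The hypothesis and the second inequality in \eqref{E: projection} now give
\begin{equation}\label{E: chain}
\norm{F}_{\bH,\bK}\preceq\E_{h,h'}N(\chi_{h,h'}g_h)\preceq\E_{h,h'}\norm{\chi_{h,h'}g_h}_{\bV}\leq\E_{h,h'}\norm{\chi_{h,h'}\Delta_hF}_{\bV}.
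\end{equation}

\step{Step 3: Returning to $F$.}
For $\omega\neq0$, the tuple $h^\omega$ omits some $h_i$. So for fixed $x$ and $h'$, the function $\chi_{h,h'}(x)$ is split in $h$, and by \eqref{E: split},
\[
\chi_{h,h'}(x)\Delta_hF(x)=F(x+\Sigma h)\,b'_{h',x}(h)\quad\text{with $b'_{h',x}$ split.}
\]
Apply $\Delta_y$ with $y\in\bV$ to this function of $x$, and use \eqref{E: split} again. The result is $F(x+\Sigma h+\Sigma y)$ times $b'_{h',x+\Sigma y}(h)$ times a function that is split in $y$ for each $h$. The product $b''_{h',x}(h,y)$ of the last two factors is split in $(h,y)$. By Lemma \ref{L: CS},
\[
\E_{h,h'}\norm{\chi_{h,h'}\Delta_hF}_{\bV}^{2^t}=\E_{h',x}\E_{h,y}F(x+\Sigma h+\Sigma y)\,b''_{h',x}(h,y)\leq\norm{F}_{\bH,\bV}.
\]
Together with \eqref{E: chain} and H\"older's inequality, this completes the proof.
\end{proof}

\section{The counting estimate}\label{S: count}

Let $P_1,\ldots,P_\ell\in\CP$, put $P_0=0$, and let $V_j$ be the span of the coefficients of $P_j$. Call $P_1,\ldots,P_\ell$ \emph{independent} if, for linear functionals $\xi_j:G\to\F_p$, the identity $\sum_j\xi_j(P_j(n))=0$ forces every $\xi_j$ to vanish on $V_j$. This is the hypothesis of \cite{HS}. In the setting of Theorem \ref{T: count}, the polynomials $P_j=v_jp_j$ are independent and $V_j=\langle v_j\rangle$. So that theorem follows from the case $m=\ell$ of the next result.

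\begin{proposition}\label{P: count}
Let $P_1,\ldots,P_\ell\in\CP$ be independent and $m\in[0,\ell]$. If $f_0,\ldots,f_\ell$ are $1$-bounded and $f_j\in\CE(V_j)$ for all $j>m$, then
\begin{equation}\label{E: count}
\E_{x,n}\prod_{j=0}^\ell f_j(x+P_j(n))=\E_xf_0(x)\prod_{j=1}^\ell\E(f_j|V_j)(x)+O(p^{-c}).
\end{equation}
\end{proposition}

\begin{proof}
Both averages decompose over the cosets of $V_1+\cdots+V_\ell$, so we may assume that $\dim G\leq d\ell$. We induct on $m$.

\step{The case $m=0$.}
For each $x$ and each $j\geq1$, there is a linear functional $\xi_{j,x}$ with $f_j(x+y)=f_j(x)e_p(\xi_{j,x}(y))$ for all $y\in V_j$. The left-hand side of \eqref{E: count} equals
\[
\E_x\prod_{j=0}^\ell f_j(x)\cdot\E_ne_p\Big(\sum_{j=1}^\ell\xi_{j,x}(P_j(n))\Big).
\]
The inner average is $1$ if every $\xi_{j,x}$ vanishes on $V_j$. Otherwise the phase is a nonconstant polynomial of degree at most $d<p$, and the Weil bound \cite{Weil} says that the inner average has modulus at most $(d-1)p^{-1/2}$. Since $\E(f_j|V_j)(x)$ equals $f_j(x)$ if $\xi_{j,x}$ vanishes on $V_j$ and $0$ if it does not, \eqref{E: count} follows.

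\step{The case $m>0$.}
Put $V=V_m$, and let $\CA$ consist of the functions
\begin{equation}\label{E: A}
A(x,n)=\prod_{j\in[0,\ell]\setminus\{m\}}g_j(x+P_j(n)-P_m(n)),
\end{equation}
where the $g_j$ are $1$-bounded and $g_j\in\CE(V_j)$ for $j>m$. This set has the closure properties required in Section \ref{S: lowering}. After a shift of $x$, the quantity $N(f)$ in \eqref{E: N} is the largest modulus of the left-hand side of \eqref{E: count} with $f$ in position $m$. The case $m-1$ therefore gives
\begin{equation}\label{E: eigen}
N(g)\preceq\norm{g}_V\quad\text{for all }g\in\CE(V).
\end{equation}
We claim that for every subspace $W$,
\begin{equation}\label{E: claim}
N(f)\preceq\norm{f}_V\quad\text{for all $1$-bounded $W$-invariant $f$.}
\end{equation}
This suffices. Indeed, taking $W=0$ and $f=\frac12(f_m-\E(f_m|V))$, we see that replacing $f_m$ by $\E(f_m|V)$ changes the left-hand side of \eqref{E: count} by $O(p^{-c})$. The main term is unchanged, and the case $m-1$ applies because $\E(f_m|V)\in\CE(V)$.

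We prove \eqref{E: claim} by induction on the codimension of $W$. There are at most $d\ell$ steps, so the constants remain bounded. If $V\subseteq W$, then $N(f)\leq\norm{f}_2=\norm{f}_V$. Suppose that $V\not\subseteq W$, and take a functional $\xi$ that vanishes on $W$ but not on $V$. By independence, $\xi(P_j-P_m)\neq0$ for all $j\in[0,\ell]\setminus\{m\}$. Hence the family $\CQ=\{P_j-P_m:j\neq m\}$ is disjoint from $\CP_W$.

Fix $A\in\CA$, and put
\[
F_0(x)=\E_nA(x,n),\qquad F=\tfrac12\big(\E(F_0|W)-\E(F_0|W+V)\big).
\]
Then $F$ is a $W$-invariant dual function with $\E(F|V)=0$. For $1$-bounded $W$-invariant $f$, we have
\begin{equation}\label{E: reduction}
\Big|\E_xf(x)F_0(x)\Big|\leq2\norm{F}_2+\norm{f}_V.
\end{equation}
Since $2F$ is an orthogonal projection of $F_0$, we also have $2\norm{F}_2^2=\E_x\overline{F(x)}F_0(x)\leq N_\CQ(F)$. We now obtain
\[
\norm{F}_2\preceq\norm{F}_{L_1,\ldots,L_s}\preceq\norm{F}_{V^{\times s}}\preceq\norm{F}_V=0.
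\]
The first bound is Proposition \ref{P: PET}, which provides $s=O(1)$ lines $L_i\not\subseteq W$. The second is $s$ applications of Proposition \ref{P: lowering}(i) with $\bV=(V)$, whose hypothesis is \eqref{E: claim} for the strictly larger subspaces $W+L_i$. The third is $s-1$ applications of Proposition \ref{P: lowering}(ii), whose hypothesis is \eqref{E: eigen}. Thus $\norm{F}_2=O(p^{-c})$ uniformly in $A$, and \eqref{E: claim} follows from \eqref{E: reduction}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T: bounds}]
Let $S\subseteq\F_p^D$ have density $\alpha$. For each $j$, the points $x\in S$ with $\E(1_S|\langle v_j\rangle)(x)<\alpha/(2\ell)$ form a set of density at most $\alpha/(2\ell)$. So when all the functions equal $1_S$, the main term in Theorem \ref{T: count} is at least $(\alpha/2)(\alpha/(2\ell))^\ell$. The terms with $n=0$ contribute at most $1/p$ to $\Lambda$. If $S$ contains no progression with $n\neq0$, it follows that $\alpha^{\ell+1}=O(p^{-c}+p^{-1})$.
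\end{proof}

\section{Gowers norm control for pairwise independent polynomials}\label{S: control}

As in \cite{Ku2}, we replace the other functions one at a time by dual functions of Gowers norms. Their removal at the end, which in \cite{Ku2} relies on \cite[Proposition 6.1]{Fr}, is here another instance of Proposition \ref{P: PET}.

Say that $u:G\to\C$ has \emph{order $r$ along $v$} if there are a finite vector space $Y$ over $\F_p$, vectors $z_1,\ldots,z_r\in Y$ and $1$-bounded functions $g_1,\ldots,g_r:G\times Y\to\C$ such that
\begin{equation}\label{E: order}
u(x+tv)=\E_{y\in Y}\prod_{k=1}^rg_k(x,y+tz_k)\quad\text{for all }x\in G,\ t\in\F_p.
\end{equation}
This class grows with $r$. For fixed $r$, it is closed under translation and conjugation, and also under products (take the product of the spaces $Y$). A $1$-bounded $\langle v\rangle$-invariant function has order $1$. If $F$ is $1$-bounded, then
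\begin{equation}\label{E: Gowers dual}
u(x)=\E_{y\in\F_p^r}\prod_{\omega\in\{0,1\}^r\setminus\{0\}}\CC^{|\omega|}F(x+(\omega\cdot y)v)
\end{equation}
satisfies $\E_xF(x)u(x)=\norm{F}_{U^r(v)}^{2^r}$. It has order $r$ along $v$: let $z_k$ be the $k$-th basis vector of $\F_p^r$, and let $g_k$ collect the factors for which the first nonzero entry of $\omega$ is $\omega_k$.

By H\"older's inequality, it is enough to prove Theorem \ref{T: control} on each coset of $\langle v_1,\ldots,v_\ell\rangle$. We may therefore assume that $D\leq\ell$. The theorem is then the case $J=[\ell]$, $W_j=0$ of the following statement.

\begin{proposition}\label{P: control}
In the setting of Theorem \ref{T: control} with $D\leq\ell$, let $J\subseteq[\ell]$ and $r\in\N$. Suppose that $f_j$ is invariant under a subspace $W_j$ for $j\in J$, and has order $r$ along $v_j$ for $j\in[\ell]\setminus J$. Then $|\Lambda(f_0,\ldots,f_\ell)|\preceq\norm{f_i}_{U^s(v_i)}$ for every $i\in J$, where $s$ and the constants depend only on $d,\ell,r$.
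\end{proposition}

\begin{proof}
We induct first on $|J|$ and then on the sum of the codimensions of the $W_j$, for all $r$ at once. Fix $i\in J$.

\step{The case $J=\{i\}$.}
For each $j\in[\ell]\setminus\{i\}$, expand $f_j(x+v_jp_j(n))$ by \eqref{E: order}, with data $Y_j$, $z_{jk}$ and $g_{jk}$. Let $Y=\bigoplus_jY_j$. Substitute $x=x_0+(t-p_i(n))v_i$, where $x_0\in G$ and $t\in\F_p$ are averaged independently, and fix $x_0$. What remains is an average on the space $\F_p\times Y$, of modulus at most $N_\CQ(f)$, where $f(t,y)=f_i(x_0+tv_i)$ and $\CQ$ consists of
\[
(-p_i(n),0)\quad\text{and all the}\quad(-p_i(n),\,p_j(n)z_{jk}).
\]
Apply Proposition \ref{P: PET} with $W=\{0\}\times Y$. Every line not contained in $W$ projects onto $\F_p$, so the resulting box norm is a Gowers norm of $t\mapsto f_i(x_0+tv_i)$ on $\F_p$. By monotonicity, we may take its degree $s=O(1)$ to be independent of $x_0$. Averaging over $x_0$ and using H\"older's inequality gives the claim.

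\step{The case $|J|\geq2$.}
Pick $m\in J\setminus\{i\}$, and put $W=W_m$ and $V=\langle v_m\rangle$. If $V\subseteq W$, then $f_m$ has order $1$ along $v_m$, and we remove $m$ from $J$. So assume that $V\not\subseteq W$. By pairwise independence, $v_jp_j-v_mp_m\notin\CP_W$ for all $j\in[0,\ell]\setminus\{m\}$, where $v_0p_0=0$.

Define $\CA$ by \eqref{E: A} with $P_j=v_jp_j$, where now the $1$-bounded functions $g_j$ obey the same hypotheses as the $f_j$. The induction hypothesis at the index $m$ gives $t=O(1)$ such that $N(g)\preceq\norm{g}_{V^{\times t}}$ whenever $g$ is $1$-bounded and $(W+L)$-invariant for some line $L\not\subseteq W$. Let $A\in\CA$ correspond to the given functions $f_j$, and put $F=\E(F_0|W)$, where $F_0(x)=\E_nA(x,n)$. Propositions \ref{P: PET} and \ref{P: lowering}(i) yield
\[
|\Lambda(f_0,\ldots,f_\ell)|^2\leq\norm{F}_2^2\leq N(F)\preceq\norm{F}_{L_1,\ldots,L_k}\preceq\norm{F}_{U^{kt}(v_m)}
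\]
for some $k=O(1)$. Define $u$ by \eqref{E: Gowers dual} with $v_m$ and $kt$ in place of $v$ and $r$. It is $W$-invariant, so
\[
\norm{F}_{U^{kt}(v_m)}^{2^{kt}}=\E_xF_0(x)u(x)=\Lambda(f_0,\ldots,f_{m-1},u,f_{m+1},\ldots,f_\ell).
\]
Since $u$ has order $kt$ along $v_m$, the induction hypothesis for $J\setminus\{m\}$ and $\max(r,kt)$ shows that the right-hand side is $\preceq\norm{f_i}_{U^s(v_i)}$ for some $s=O(1)$.
\end{proof}

\end{document}
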